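# Instanton sums and universality of the Douglas–Kazakov transition in nonlocal generalized two-dimensional Yang–Mills theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The instanton sum of U(N) generalized Yang–Mills theory on the sphere is evaluated at large N. For every polynomial potential, the partition function divided by its zero-instanton part is shown to equal an explicit Fredholm determinant, up to an error that tends to zero uniformly in the couplings. In a nonlocal theory the same ratio is the average of this determinant over a fluctuating effective area. At a nondegenerate saddle point, the double-scaling limit is a product of Tracy–Widom distributions and their higher-order analogues. For the quadratic Casimir, degenerate saddle points are also treated, and they give transitions of order higher than three.

## 1 Introduction

Two-dimensional Yang–Mills theory (YM₂) remains solvable when the quadratic Casimir in its action is replaced by a combination of higher Casimirs. This gives the generalized theories (gYM₂) [1]. Saaidi and Khorrami [2] allowed the action to be a nonlinear function $W$ of the area times a Casimir, which gives the nonlocal theories (nlYM₂ and nlgYM₂). They found that the large-$N$ saddle point of a nonlocal theory is that of the local theory at an effective area $\tilde A$. They concluded that nlYM₂ inherits the third-order Douglas–Kazakov transition [3], provided $d\tilde A/dA\ne0$ on the strong side of the critical point.

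For ordinary YM₂ much more is known. The order of the transition is proved in [4]. Gross and Matytsin [5] traced the transition to instantons and found Painlevé II in the double-scaling limit. Forrester, Majumdar and Schehr [6] identified the scaling function as the Tracy–Widom distribution, and rigorous treatments were given in [7, 8]. These results concern the Gaussian weight, together with two explicit weights on the circle in [8].

For gYM₂, third-order and multicritical transitions were found by saddle-point methods [9, 10, 11]. Nonlocal and $T\bar T$-deformed models were studied further in [12, 13]. The sharp asymptotic theories of general discrete ensembles [14, 15] assume that the model is off criticality.

Here we compute the ratio $Z_N/Z_N^0$ of the partition function to its zero-instanton part, for an arbitrary polynomial potential $G$ and a general $W$:

$$
\frac{Z_N(A)}{Z_N^0(A)}=\Big\langle \det\big(1-H_{\tilde A}^*H_{\tilde A}\big)\Big\rangle_0+o(1).
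$$

The Hankel operator $H_{\tilde A}$ is built from the one-instanton action. No assumption is made on the number of cuts, on the regularity of the density, or on the uniqueness of the nonlocal saddle point. The error is additive, so the formula gives $Z_N/Z_N^0$ sharply in the weak phase and across the critical window. Deep in the strong phase it says only that the ratio tends to zero.

Section 2 fixes the notation and recalls the facts we need about equilibrium measures.

In section 3 the instanton sum of a local theory is evaluated (Theorem 1), and in section 4 its scaling limits are found.

In section 5 the displayed formula is proved (Theorem 2).

In section 6 it is applied to nlYM₂, including the exceptional case left open in [2] (Theorem 3).

In section 7 the double-scaling limit of nlgYM₂ is obtained (Theorem 4).

## 2 nlgYM₂: the partition function and its zero-instanton part

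Call a real polynomial *admissible* if it has positive even degree and positive leading coefficient. Let $G$ be admissible, and let $W\in C^2(\mathbb R)$ satisfy $\liminf_{v\to\infty}W(v)/v>0$. In the variables $x_i=(n_i+N-i)/N$, where $(n_i)$ is the highest weight, the partition function of [2] on a sphere of area $A$ is

$$
Z_N(A)=N^{-N}\sum_{x\in(\mathbb Z/N)^N}\prod_{i<j}(x_i-x_j)^2\,e^{-N^2W(Au)},\qquad u=\frac XN,\quad X=\sum_iG(x_i),
\tag{1}
$$

up to a factor depending only on $N$. Poisson summation writes (1) as a sum over instanton sectors. The zero-instanton term $Z_N^0(A)$ is obtained by replacing $N^{-N}\sum$ with $\int d^Nx$. We write $\langle\cdot\rangle_0$ for the normalized average in this integral.

For a local weight $\prod_ie^{-NV(x_i)}$, we denote the sum and the integral by $Z_N[V]$ and $Z_N^0[V]$, and put

$$R_N(V)=Z_N[V]/Z_N^0[V].$$

Throughout, $V$ ranges over a compact set of admissible polynomials of fixed degree, and $A$ and $a$ range over compact subsets of $(0,\infty)$. Constants $c,C$ and error terms are uniform on these sets. Inner products are linear in the first argument, and $\hat\varphi(w)=(2\pi)^{-1/2}\int\varphi(t)e^{iwt}dt$.

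We use the following standard facts [16]. The functional $\int Vd\mu-\iint\log|x-t|\,d\mu\,d\mu$ has a unique minimizing probability measure $\mu=\rho\,dx$. It depends continuously on $V$, its support $S$ is uniformly bounded, and the minimum equals $-\lim N^{-2}\log Z_N^0[V]$. For a suitable constant $\ell$, put

$$
g(z)=\int\log(z-t)\,d\mu(t)-\frac\ell2,\qquad U=\operatorname{Re}g,\qquad \Phi=g-\frac V2 .
$$

Then $2U\le V$ on $\mathbb R$, with equality on $S$. Moreover

$$
(\Phi')^2=-Q,\qquad \rho=\frac1\pi\sqrt{Q_+},\qquad Q(z)=\int\frac{V'(z)-V'(t)}{z-t}d\mu(t)-\frac{V'(z)^2}4 .
\tag{2}
$$

Thus $U$ is Lipschitz on $\mathbb C$, and $e^{2U}\asymp1+|z|^2$. Boundary values of $g$ and $\Phi$ are taken from above.

Call $x$ a *bulk point* if $\rho(x)\ge3/4$. By (2), there is a fixed $\delta>0$ such that $\rho$ extends analytically to the disc $|z-x|\le\delta$ about any bulk point, with $|\rho(z)-\rho(x)|\le1/4$. The functions $g$ and $\Phi$ continue from above to this disc, with $\Phi'=-i\pi\rho$. By reflection, the continuation satisfies

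$$
|e^{Ng(z)}|\le e^{NU(z)}\exp\!\big[-2\pi N(\rho(x)-\tfrac14)(\operatorname{Im}z)_-\big].
\tag{3}
$$

For $V=aG$ write $\mu_a$, $\rho_a$, $S_a$, and let $f_0(a)$ be the minimum of the functional. Then $f_0'(a)=u_0(a):=\int Gd\mu_a$. Let $\omega_a$ be the equilibrium measure of the set $S_a$ without external field.

The Buyarov–Rakhmanov theorem [17] states that $S_{1/t}$ increases with $t$ and that $t\mu_{1/t}=\int_0^t\omega_{1/\tau}\,d\tau$. The one-sided limits of the supports lie between $\{Q>0\}$ and $\{Q\ge0\}$, which differ by finitely many points. Hence $\omega_a$ is weakly continuous, and $\mu_a$ is weakly $C^1$, with

$$
\partial_a\mu_a=(\mu_a-\omega_a)/a .
\tag{4}
$$

In particular $Q$ is $C^1$ in $a$, and

$$a^2u_0'(a)=2\iint\log|x-t|\,d(\mu_a-\omega_a)\,d(\mu_a-\omega_a)<0 .$$

As $a\to0$ we have $u_0\to\infty$, because $a\int xG'd\mu_a=1$. As $a\to\infty$ we have $u_0\to\min G$. Also $f_0(a)-a\min G\to\infty$, since no measure of finite energy is carried by the minima of $G$.

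## 3 Large-N limit of gYM₂: the instanton sum

The exponential part of the one-instanton integrand is

$$
E(z)=\exp\big[2N\Phi(z)+2\pi iNz\big].
$$

On $\mathbb R$ we have $|E|\le1$, with equality on $S$. Near bulk points $E'/E=i\theta$, where $\theta=2\pi N(1-\rho)$. Define an operator $H$ on $L^2(0,\infty)$ and a determinant by

$$
H(s,t)=\frac1{2\pi}\int_{\mathbb R}E(x)e^{i(s+t)x}dx,\qquad D_N(V)=\det(1-H^*H).
\tag{5}
$$

Since $\langle H\varphi_1,\bar\varphi_2\rangle=\int E\hat\varphi_1\hat\varphi_2$, we have $\|H\|\le1$. For $z=x+iy$ with $y>0$, let $e_z(t)=\sqrt{2y}\,e^{-i\bar zt}$. These are unit vectors. Moving the contour in (5) to a graph $\Gamma$ in the upper half-plane gives

$$
H=\int_\Gamma\langle\cdot,e_z\rangle\,\bar e_z\,d\nu(z),\qquad d\nu=\frac{E(z)\,dz}{4\pi y},\qquad \langle e_{z'},e_z\rangle=\frac{2i\sqrt{yy'}}{z-\bar z'} .
\tag{6}
$$

So $H$ is trace class and $0\le D_N\le1$. Finally let $\mathcal N=N\int(\rho-1)_+dx$.

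**Theorem 1.** *Uniformly in $V$, $R_N(V)=D_N(V)+o(1)$. Both sides tend to zero along any sequence with $\mathcal N\to\infty$.*

The proof uses four lemmas. Let $\mathcal H\subset L^2(\mathbb R)$ consist of the functions $\psi=pe^{-NV/2}$ with $p$ a polynomial of degree less than $N$. By Andréief's identity, $R_N=\det M$, where $M$ is the positive operator on $\mathcal H$ defined by

$$\langle M\psi,\psi\rangle=N^{-1}\sum_{x\in\mathbb Z/N}|\psi(x)|^2 .$$

**Lemma 1.** *If $\deg p\le N$, then $|p|e^{-NU}\le C\sqrt N\,\|pe^{-NV/2}\|$ on $\mathbb C$. If $\lambda$ is the least eigenvalue of $M$, then $R_N\le C\min(1,\lambda)$.*

*Proof.* Let $\psi_n$ be the orthonormal weighted polynomials, and $J$ their Jacobi matrix. Integration by parts gives

$$
\int xV'\psi_n^2\,dx=\frac{2n+1}N,\qquad \langle\psi_n',\psi_j\rangle=\frac N2\operatorname{sgn}(n-j)\,V'(J)_{nj}.
$$

The first identity bounds $\int x^2\psi_n^2$, and hence the entries of $J$, for $n\le2N$. The second then shows that $d/dx$ is a band matrix with entries $O(N)$. Therefore $\sup|\psi|^2\le\|\psi\|\|\psi'\|\le CN\|\psi\|^2$. The maximum principle on $\mathbb C\setminus S$ gives the first claim.

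Put $B=\sum_{n<N}\psi_n^2$. By antisymmetry,

$$B'=2\sum_{n<N\le j}\langle\psi_n',\psi_j\rangle\psi_n\psi_j,$$

and this sum has boundedly many nonzero terms. Comparing a Riemann sum with its integral gives $|\operatorname{tr}M-N|\le N^{-1}\int|B'|\le C$. Now apply $t\le e^{t-1}$ to all the eigenvalues of $M$, or to all but the least. ∎

Let $q=\deg Q$, and fix $\alpha=1/(q+2)$. The next two lemmas replace the usual asymptotics of orthogonal polynomials. They adapt the peak-section method of complex geometry, and Lubinsky's idea of controlling a reproducing kernel through its diagonal [18].

**Lemma 2.** *Fix $\varphi\in C_c^\infty(0,T)$. Let $x$ be a bulk point, and suppose that $y\le N^{-\alpha}$ and $T/y\le2\pi N(\rho(x)-\frac14)$. Put $\sigma(z)=y^{-1/2}\hat\varphi((z-x)/y)$. Then there is $\psi\in\mathcal H$ with*

$$
|e^{-N\Phi(z)}\psi(z)-\sigma(z)|\le\frac{O(N^{-\infty})}{1+|z|},\qquad\operatorname{Im}z\ge0 .
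$$

*Proof.* Let $\chi$ be a smooth cutoff supported in $|z-x|<\delta$ and equal to 1 on $|z-x|\le\delta/2$. Put $h=\chi\sigma e^{Ng}$. For every $k$ we have $|\hat\varphi(w)|\le C_k(1+|w|)^{-k}e^{T(\operatorname{Im}w)_-}$. So (3) gives $|\bar\partial h|e^{-NU}=O(N^{-\infty})$.

Hörmander's theorem [19] gives, for any subharmonic $\phi$, a solution of $\bar\partial v=\bar\partial h$ with

$$\int_{\mathbb C}|v|^2e^{-\phi}(1+|z|^2)^{-2}\le\int_{\mathbb C}|\bar\partial h|^2e^{-\phi}.$$

Taking $\phi=2(N-1)U$, we get $\int|v|^2e^{-2NU}(1+|z|^2)^{-1}=O(N^{-\infty})$. The entire function $p=h-v$ is therefore a polynomial of degree less than $N$.

On discs of radius $1/N$, the function $NU$ varies by $O(1)$. The Cauchy–Pompeiu estimate on such discs gives $|v|e^{-NU}=O(N^{-\infty})$ on bounded sets. Outside a large disc $v=-p$, and the maximum principle applies to $|zp|e^{-NU}$. Finally, $(1-\chi)\sigma$ obeys the stated error bound in the upper half-plane. Take $\psi=pe^{-NV/2}$. ∎

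Define $k_z\in\mathcal H$ by $\langle\psi,k_z\rangle=\sqrt{4\pi y}\,e^{-N\Phi(z)}\psi(z)$ for all $\psi\in\mathcal H$. Lemma 1 gives $\|k_z\|^2\le CNy$.

**Lemma 3.** *Uniformly for $z,z'$ lying above bulk points, at heights between $cN^{-1/2}$ and $N^{-\alpha}$,*

$$
\langle k_{z'},k_z\rangle=\langle e_{z'},e_z\rangle+o(1),\qquad\langle k_{z'},\bar k_z\rangle=o(1).
$$

*Proof.* Let $\psi\in\mathcal H$ be a unit vector, fix an integer $n>1/\alpha$, and put

$$
h(\zeta)=e^{-N\Phi(\zeta)}\psi(\zeta)\Big(\frac{i\sqrt y}{\zeta-x+i\sqrt y}\Big)^n .
$$

By Lemma 1, $h$ belongs to the Hardy space of the upper half-plane. Since $|h|\le|\psi|$ on $[x-\delta,x+\delta]$, we have $\|h\|^2\le1+CNy^n=1+o(1)$. The Hardy-space bound $4\pi y|h(z)|^2\le\|h\|^2$ now gives $\|k_z\|\le1+o(1)$.

Next take $\psi$ from Lemma 2. Then $\|\psi\|\le\|\varphi\|+o(1)$ and $\langle\psi,k_z\rangle=\langle\varphi,e_i\rangle+o(1)$, where $e_i(t)=\sqrt2e^{-t}$. Hence

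$$\|\psi-k_z\|^2\le\|\varphi-e_i\|^2+o(1).$$

Letting $\varphi$ approach $e_i$, we obtain $k_z=e^{N\Phi}\hat e_z+o(1)$ in $L^2(\mathbb R)$, where $\hat e_z(t)=i\sqrt{y/\pi}/(t-\bar z)$.

The norm of $\hat e_z$ outside $[x-\delta,x+\delta]$ is $o(1)$. Inside this interval $|e^{N\Phi}|=1$, which proves the first claim. On the same interval the phase of $e^{2N\Phi}$ has derivative $-2\pi N\rho$. One integration by parts bounds the integral of $e^{2N\Phi}\hat e_z\hat e_{z'}$ there by $C/(N\min(y,y'))$, which proves the second claim. ∎

We now choose the contour. Let $\zeta_1,\dots,\zeta_q$ be the zeros of $\pi^2-Q$. They are uniformly bounded. Define $r_k>0$ and $b(x)$ by

$$
\Pi_k(t)=Nt\prod_l(|\zeta_k-\zeta_l|+t),\qquad\Pi_k(r_k)=1,\qquad b(x)=\min\Big\{1,\ \min_l\big(|x-\zeta_l|+r_l\big)\Big\}.
$$

Then $cN^{-1/2}\le r_k\le N^{-1/(q+1)}$, and $\Pi_k(t)\ge t/r_k$ for $t\ge r_k$. The triangle inequality gives $\Pi_l(r_k+|\zeta_k-\zeta_l|)\ge1$, so $|r_k-r_l|\le|\zeta_k-\zeta_l|$.

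For a bulk point $x$, let $\zeta_k$ be a nearest zero and put $d=|x-\zeta_k|$. Then $|x-\zeta_l|\asymp|\zeta_k-\zeta_l|+d$ for all $l$. On the disc about $x$,

$$\theta=\frac{2N(\pi^2-Q)}{\pi(1+\rho)} .$$

It follows that

$$
b(x)\asymp d+r_k,\qquad|\theta(x)|\,d\asymp\Pi_k(d),
\tag{7}
$$

and that, for $z$ in the disc,

$$
|\theta(z)|\le\frac C{r_k}\ \text{ if }|z-\zeta_k|=O(r_k),\qquad\frac{\theta(z)}{\theta(x)}=1+O\Big(\frac{|z-x|}d\Big)\ \text{ if }|z-x|\le d .
\tag{8}
$$

**Lemma 4.** *Suppose $\mathcal N$ is bounded, and let $\varepsilon$ be a small constant. Let $\Gamma$ be the graph of a 1-Lipschitz function $y(x)$ with $cb\le y\le\varepsilon b$. Then, above bulk points,*

$$
|E(x+iy(x))|\le Ce^{-cd/r_k}.
\tag{9}
$$

*If $\Gamma_0$ is the part of $\Gamma$ above bulk points with $y\le N^{-\alpha}$, then $|\nu|(\Gamma_0)\le C$ and $|\nu|(\Gamma\setminus\Gamma_0)=O(N^{-\infty})$.*

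*Proof.* At a bulk point, $\log|E(x+iy)|=-\int_0^y\operatorname{Re}\theta(x+is)\,ds$. If $d\le r_k$, this is $O(1)$ by (8).

If $d>r_k$, it equals $-\theta(x)y\,(1+O(\varepsilon))$, and (7) gives $|\theta(x)|y\ge cd/r_k$. This proves (9) when $\theta(x)>0$. When $\theta(x)<0$, (8) gives $\theta\le\theta(x)/2$ on $[x-y,x+y]$, so $|\theta(x)|y\le2\pi\mathcal N$. Both $\log|E|$ and $d/r_k$ are then bounded, and (9) holds again.

Since $y\ge cr_k$, (9) gives $|\nu|(\Gamma_0)\le C$. If $y>N^{-\alpha}$, then $d/r_k$ exceeds a positive power of $N$, so these points contribute $O(N^{-\infty})$.

If $x$ is not a bulk point, then $\pi^2-Q(x)\ge7\pi^2/16$, so $y(x)\ge c$. For $|x|$ larger than a constant, the growth of $V$ gives $|E|\le e^{-N|x|}$. For bounded $x$, note that $-\pi^{-1}\operatorname{Im}g'$ is the Poisson integral of the uniformly Hölder function $\rho$. Hence $N^{-1}\partial_y\log|E|\to2\pi(\rho(x)-1)\le-\pi/2$ uniformly as $y\to0$. For small $\varepsilon$ this gives $|E|\le e^{-Ny}$. ∎

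*Proof of Theorem 1.* It suffices to consider sequences $V=V_N$ along which $\mathcal N$ is either bounded or tends to infinity.

*Bounded $\mathcal N$.* As in Baik and Liu [8], we express the difference between sum and integral through contour integrals. For $\psi_1,\psi_2\in\mathcal H$, apply Poisson summation to the entire extension of $\psi_1\bar\psi_2$. Move the positive frequencies to $\Gamma$ and the negative ones to $\bar\Gamma$. This gives

$$
M=1+\mathsf T+\mathsf T^*,\qquad \mathsf T=\int_\Gamma\langle\cdot,k_z\rangle\,\bar k_z\,\frac{d\nu(z)}{1-e^{2\pi iNz}} .
\tag{10}
$$

On the other hand,

$$
D_N=\det\begin{pmatrix}1&H^*\\H&1\end{pmatrix}.
$$

By (6), this block operator has the form (10) without the denominator, with $(e_z,0)$ and $(0,\bar e_z)$ in place of $k_z$ and $\bar k_z$.

On $\Gamma$ we have $Ny\ge c\sqrt N$. By Lemmas 1, 3 and 4, $\mathsf T$ and $H$ have bounded trace norms. Dropping the denominator and replacing $\Gamma$ by $\Gamma_0$ changes them by $o(1)$ in that norm.

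Both determinants then become Fredholm series over two copies of $\Gamma_0$, carrying the measures $\nu$ and $\bar\nu$ of bounded total variation. Their kernels are the inner products of the respective vectors. By Lemma 3, these kernels are bounded and differ by $o(1)$ uniformly. Hadamard's inequality bounds the $n$-th terms by $C^nn^{n/2}/n!$. Hence $R_N-D_N\to0$.

*$\mathcal N\to\infty$.* There are points $x$ with $\theta(x)d\to-\infty$. Otherwise, along a subsequence, (7) would confine the set $\{\theta<0\}$ to distances $O(r_k)$ from the zeros $\zeta_k$, and (8) would bound $\mathcal N$.

At such a point put $y=2/|\theta(x)|$. Then $y/d\to0$, and $c/N\le y\le Cr_k\le N^{-\alpha}$. Write $t=x+yw$. By (8),

$$
E(t)=E(x)e^{-2iw}(1+o(1))
\tag{11}
$$

locally uniformly in real $w$.

Choose a real unit vector $\varphi\in C_c^\infty(0,2)$ that is symmetric about 1. Then $\hat\varphi(w)=e^{iw}\gamma(w)$, with $\gamma$ a real Schwartz function. By (11), $|\int E\sigma^2|\to1$. Thus $\|H\|\to1$, and $D_N\le1-\|H\|^2\to0$.

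Lemma 2 applies with $T=2$, because $2/y=2\pi N(\rho(x)-1)$. Take the square root of (11). After multiplication by a constant phase, the function supplied by that lemma is

$$
\psi(t)=y^{-1/2}e^{-\pi iNt}\gamma(w)(1+o(1))+\frac{O(N^{-\infty})}{1+|t|},
$$

where the $o(1)$ is bounded and locally uniform in $w$. Its imaginary part belongs to $\mathcal H$. Since $Ny\ge c$ and $\sin\pi Nt$ vanishes on the lattice, this imaginary part has $L^2$ norm bounded below and lattice norm $o(1)$. So $\lambda\to0$, and $R_N\to0$ by Lemma 1. ∎

## 4 gYM₂: scaling limits of the determinant

For a real monic polynomial $P$ of positive even degree, put $F[P]=\det(1-\mathsf A^*\mathsf A)$ on $L^2(0,\infty)$, where

$$
\mathsf A(s,t)=\frac1{2\pi}\int\exp\Big[i\int_0^wP+i(s+t)w\Big]dw .
$$

The contour is the real axis with both ends tilted slightly upward. Write $F_m(s)=F[w^{2m}+s]$.

In this notation $F_1$ is the **GUE** Tracy–Widom distribution [20], and the $F_m$ are its higher-order analogues from [21]. It is proved in [22] that $-(\log F_m)''$ is, up to the reflection $s\mapsto(-1)^{m+1}s$, the square of a solution of the $m$-th equation of the Painlevé II hierarchy.

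**Proposition 1.** *Let $V_N\to V$, where the density of $V$ has maximum 1. Let $x_j$ be the points where it equals 1, with $1-\rho(x)\sim c_j(x-x_j)^{2m_j}$. Put $l_j=(2\pi Nc_j)^{-1/(2m_j+1)}$. Suppose that the function $\theta$ of $V_N$ satisfies $l_j\theta(x_j+l_jw)\to P_j(w)$ locally uniformly on $\mathbb C$, with $P_j$ monic of degree $2m_j$. Then*

$$\lim R_N(V_N)=\lim D_N(V_N)=\prod_jF[P_j].$$

*Proof.* By Hurwitz's theorem, exactly $2m_j$ zeros $\zeta_k$ approach $x_j$, and they lie within $O(l_j)$ of it. For these zeros $r_k\asymp l_j$. All other zeros stay away from $\mathbb R$. So $\mathcal N$ is bounded, and in Lemma 4 we may take $y(x)$ to be a small multiple of $\min\{1,\min_j(l_j+|x-x_j|)\}$.

In the variable $w=(z-x_j)/l_j$, the contour near $x_j$ does not depend on $N$, and

$$E(x_j)^{-1}d\nu\to\frac{e^{i\int_0^wP_j}\,dw}{4\pi\operatorname{Im}w}.$$

By (9), the convergence is dominated. The inner products in (6) are invariant under this rescaling, and they tend to zero between different points $x_j$. The Fredholm series therefore factorizes in the limit. Each phase $E(x_j)$ cancels against its conjugate. ∎

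We also need to know that $D_N$ does not vary on the scale $1/N$.

**Lemma 5.** *If $a_1-a=O(1/N)$, then $D_N(a_1G)-D_N(aG)\to0$.*

*Proof.* Mark the quantities belonging to $a_1G$ by a subscript 1. By (2) and (4), $\theta_1-\theta=O(1)$ on the discs about bulk points, and so $\mathcal N_1=\mathcal N+O(1)$. If $\mathcal N\to\infty$, both determinants tend to zero.

Suppose $\mathcal N$ is bounded. On these discs $h=E_1/E$ has bounded logarithmic derivative, and $|h|=1$ on the real diameter. The estimate at non-bulk points in Lemma 4 holds for $E_1$ as well. Thus the same $\Gamma$ and $\Gamma_0$ serve for both potentials.

In the Fredholm series the measures $\nu$ and $\bar\nu$ alternate. So passing from $E$ to $E_1$ amounts to multiplying one off-diagonal block of the kernel by $h(z)\overline{h(z')}=1+O(|z-\bar z'|)$. By (6), the kernel changes by $O(\sqrt{yy'})=o(1)$. ∎

## 5 Large-N limit of nlgYM₂: the correspondence with the local theory

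We regard the effective area of [2] as a random variable,

$$\tilde A=A\,W'(Au).$$

The proof below shows that $\tilde A$ lies in a compact subset of $(0,\infty)$ with probability tending to one. For definiteness, set $D_N(\tilde AG)=0$ when $\tilde A\le0$.

**Theorem 2.** *Uniformly in $A$,*

$$
\frac{Z_N(A)}{Z_N^0(A)}=\big\langle D_N(\tilde AG)\big\rangle_0+o(1).
$$

Let $\mathbb E_a$ be the expectation in the integral $Z_N^0[aG]$, and put $\bar X(a)=\mathbb E_aX$.

**Lemma 6.** *We have $\operatorname{Var}_aX\le C$ and $\bar X(a)=Nu_0(a)+O(\log N)$.*

*Proof.* We use the band structure of the Jacobi matrix, as in [23]. The variance equals $\sum_{n<N\le j}G(J)_{nj}^2$, which is bounded. The mean equals $\sum_{n<N}G(J)_{nn}$. Truncating $J$ to size $N$ changes boundedly many terms, so the mean is $\sum_iG(t_i)+O(1)$. Here the $t_i$ are the zeros of the monic orthogonal polynomial $p_N$, and they are bounded.

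Let $\tilde p$ be the monic polynomial of degree $N$ with zeros at the $N$-quantiles of $\mu$. The function $t\mapsto\log\max(|x-t|,1/N)$ has variation $O(\log N)$ on the convex hull of $S$, and $\rho$ is bounded. Hence $|\tilde p|\le N^Ce^{NU+N\ell/2}$ on $\mathbb R$.

Since $p_N$ has the least weighted norm among monic polynomials, Lemma 1 gives $|p_N|\le N^Ce^{NU+N\ell/2}$ on $\mathbb C$. Outside a fixed disc, the analytic function

$$
\sum_i\log(1-t_i/z)-N\int\log(1-t/z)\,d\mu(t)
$$

therefore has real part at most $C\log N$. It vanishes at infinity, so by the Borel–Carathéodory inequality each of its Laurent coefficients is $O(\log N)$. Thus $\sum_it_i^k=N\int t^kd\mu+O(\log N)$ for each fixed $k$. ∎

*Proof of Theorem 2.* Put $w(u)=W(Au)$, so that $w(u)\ge cu-C$ for $u\ge\min G$.

*Restricting $u$.* Confining the $x_i$ to $[0,1]$ shows that $Z_N^0(A)\ge e^{-CN^2}$. For $u\ge L$ we have $w\ge cu/2+cL/2-C$. For $u\le\min G+1/L$ we have $w\ge L(u-\min G)-C$. Since $R_N$ is bounded, these two ranges contribute at most

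$$
e^{-N^2[f_0(c/2)+cL/2-C+o(1)]}\quad\text{and}\quad e^{-N^2[f_0(L)-L\min G-C+o(1)]}
$$

to either the sum or the integral. For large $L$ both are $o(Z_N^0(A))$.

So only values of $u$ in a compact interval $K\subset(\min G,\infty)$ matter. We modify $w$ outside $K$, keeping its lower bound, so that $w'$ and $w''$ are bounded.

*Slicing.* For a large constant $\kappa\ge\sup|w''|$, write

$$
e^{-N^2w(u)}=\sqrt{\frac\kappa{2\pi}}\int d\eta\;e^{-\Omega_\eta(X)},\qquad\Omega_\eta(X)=N^2w(X/N)+\frac\kappa2(X-\eta)^2 .
$$

Up to negligible errors, we may restrict $\eta/N$ to a slightly larger compact interval $K'\subset(\min G,\infty)$. Define $a=a(\eta)$ by $\Omega_\eta'(\bar X(a))=Na$, that is,

$$
a=w'\big(\bar X(a)/N\big)+\kappa\big(\bar X(a)-\eta\big)/N .
\tag{12}
$$

Choose $a_-<a_+$ with $K'\subset(u_0(a_+),u_0(a_-))$. If $\kappa$ is large, the intermediate value theorem gives a solution of (12) in $[a_-,a_+]$. It is unique, because $\Omega_\eta$ is convex and $\bar X$ is decreasing. With $\xi=X-\bar X(a)$, we then have

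$$
e^{-\Omega_\eta(X)}=\text{const}\cdot e^{-NaX}e^{-\Psi(\xi)},\qquad\Psi(0)=\Psi'(0)=0,\quad0\le\Psi''\le2\kappa .
$$

*Comparing one slice.* Let $\pi_N^0$ be the law of $\xi$ under $\mathbb E_a$. Let $\pi_N$ be the measure that the sum $Z_N[aG]$ induces on $\xi$, divided by $Z_N^0[aG]$. For fixed real $t$, Theorem 1 and Lemma 5 give

$$
\int e^{-t\xi}d\pi_N=R_N\big((a+t/N)G\big)\int e^{-t\xi}d\pi_N^0=\big(D_N(aG)+o(1)\big)\int e^{-t\xi}d\pi_N^0 .
$$

The variance bound, applied at couplings between $a$ and $a+t/N$, shows that the last integral is at most $e^{Ct^2}$.

Every sequence of parameters therefore has a subsequence along which $\pi_N^0$ converges weakly to some $\pi^0$, $D_N(aG)$ converges to some $D$, and $\Psi$ converges locally uniformly. By the continuity theorem for Laplace transforms, $\pi_N\to D\pi^0$. Jensen's inequality gives $\int e^{-\Psi}d\pi_N^0\ge c$. Consequently, uniformly in $\eta$,

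$$
\frac{\int e^{-\Psi}d\pi_N}{\int e^{-\Psi}d\pi_N^0}=D_N(a(\eta)G)+o(1).
$$

*Adding the slices.* It follows that $Z_N/Z_N^0$ equals, up to $o(1)$, the average of $D_N(a(\eta)G)$ under the joint zero-instanton law of $(X,\eta)$. Under that law, $\eta-X$ is Gaussian with variance $1/\kappa$. Given $\eta$, the variable $\xi$ has bounded second moment, because $e^{-\Psi}\le1$ and $\int e^{-\Psi}d\pi_N^0\ge c$.

Equation (12) now shows that $N(a(\eta)-\tilde A)$ is bounded in probability. Lemma 5 completes the proof. ∎

## 6 nlYM₂: the order of the transition and the scaling function

Take $G=x^2$, and put $\mathcal W(v)=W(v)-\frac12\log v$. Suppose that $\mathcal W$ attains its minimum over $v>0$ only at $v_*$, and that

$$
\mathcal W(v_*(1+\eta))-\mathcal W(v_*)\sim\beta|\eta|^p\qquad(\eta\to0)
$$

with $\beta>0$ and $p\ge2$. Put $A_c=\pi^2v_*$ and $\hat p=\max(3,p)$. Let $f(A)$ and $f^0(A)$ be the limits of $-N^{-2}\log Z_N(A)$ and $-N^{-2}\log Z_N^0(A)$. By scaling, $f^0=\frac12\log A+\text{const}$. Let $\xi$ be a random variable with density proportional to $e^{-\beta|\xi|^p}$.

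**Theorem 3.** *We have $f=f^0$ for $A\le A_c$, and*

$$f(A)-f^0(A)\sim C_p\,(A/A_c-1)^{\hat p}\qquad(A\downarrow A_c).$$

*At $A=A_c(1+\tau N^{-2/\hat p})$, the ratio $Z_N/Z_N^0$ converges. The constants and limits are as follows.*

| Case | $C_p$ | $\lim Z_N/Z_N^0$ |
|---|---|---|
| $p<3$ | $1/3$ | $F_1(-2^{2/3}\tau)$ |
| $p=3$ | $(\beta^{-1/2}+\sqrt3)^{-2}$ | $\mathbb E\,F_1(2^{2/3}(\xi-\tau))$ |
| $p>3$ | $\beta$ | $\mathbb P(\xi>\tau)$ |

*Proof.* For $V=ax^2$ we have $Q=2a-a^2x^2$, and the critical coupling is $a_c=\pi^2/2$. Uniformly in $a$,

$$
D_N(ax^2)=F_1(s)+o(1),\qquad s=2^{2/3}N^{2/3}(1-a/a_c),
\tag{13}
$$

in agreement with [6–8]. For bounded $s$, this is Proposition 1 with $c_1=\pi^2/8$. If $s\to-\infty$, then $\mathcal N\to\infty$. If $s\to+\infty$, the two zeros $\zeta_k$ are much further than $r_k$ from $\mathbb R$, and (9) gives $|\nu|(\Gamma)\to0$.

By radial integration, the zero-instanton law of $v=Au$ has density proportional to $v^{-1}e^{-N^2\mathcal W(v)}$. Hence $N^{2/p}(v/v_*-1)$ converges in law to $\xi$. Near $v_*$, boundedness of $\mathcal W''$ gives $\mathcal W'(v)^2\le C(\mathcal W(v)-\mathcal W(v_*))$. So $N\mathcal W'(v)$ is bounded in probability, and

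$$
\frac{\tilde A}{a_c}=\frac A{a_c}\Big(\frac1{2v}+\mathcal W'(v)\Big)=\frac A{A_c}\,\frac{v_*}v+O(1/N)
$$

in probability. Theorem 2 and (13) give the last column of the table.

For the free energy, let $f_1(a)=-\lim N^{-2}\log Z_N[ax^2]$. We use [4, Theorem 1.1], whose parameter is $2a$. The shift of the lattice used there does not affect this limit. That theorem, together with (13), shows that $f_1$ is $C^2$, that $f_1=f_0$ for $a\le a_c$, and that

$$f_1(a)-f_0(a)\sim\tfrac13(a/a_c-1)^3\qquad(a\downarrow a_c).$$

By Lemma 1, $f_1\ge f_0$ everywhere.

Put $I_k(u)=\sup_{a>0}(f_k(a)-au)$ for $k=0,1$. The function $f_1$ is differentiable and $f_1'(0^+)=\infty$. The Gärtner–Ellis theorem and Varadhan's lemma [24], applied at a small reference coupling, give

$$f(A)=\min_u\,[W(Au)+I_1(u)].$$

Here $I_0(u)=-\frac12\log u+\text{const}$. The difference $I_1(u)-I_0(u)\ge0$ lies between the values of $f_1-f_0$ at the two maximizing couplings. It therefore vanishes for $\pi^2u\ge1$. Since $f_1$ is $C^2$, it is asymptotic to $\frac13(1-\pi^2u)^3$ as $\pi^2u\uparrow1$.

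For $A\le A_c$, the choice $Au=v_*$ gives $f=f^0$. For $A=A_c(1+\epsilon)$ with $\epsilon\downarrow0$, the minimizing $v=v_*(1+\eta)$ tends to $v_*$. Hence

$$
f(A)-f^0(A)\sim\min_\eta\Big[\beta|\eta|^p+\tfrac13(\epsilon-\eta)_+^3\Big]\sim C_p\,\epsilon^{\hat p}.\qquad∎
$$

For $p>3$ the minimizer satisfies $\eta\sim\epsilon$, so the effective area stays critical to first order. This is the case $d\tilde A/dA=0$ excluded in [2].

It already occurs for polynomial $W$. Let $W$ be the Taylor polynomial of $\frac12\log v$ at $v=1$, of degree $2k-1$. Then $W'>0$ and $\mathcal W'=(v-1)^{2k-1}/2v$, so $p=2k$ and $\beta=1/4k$. For $k\ge2$, the transition has order $2k$ and the critical window has width $N^{-1/k}$. Higher-order transitions caused by multi-trace terms were found earlier in unitary matrix models [25].

## 7 nlgYM₂: the double-scaling limit

We return to a general admissible $G$. The zero-instanton action, evaluated on $\mu_a$, is

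$$
\mathcal S_A(a)=W(Au_0(a))-au_0(a)+f_0(a),\qquad\mathcal S_A'(a)=-u_0'(a)\big[a-AW'(Au_0(a))\big].
\tag{14}
$$

Its stationary points solve the self-consistency equation of [2]. We make two assumptions at $A=A_c$.

1. The minimum of $\mathcal S_{A_c}$ is attained only at $a_c$, and $1-A_c^2W''u_0'>0$ there. This holds for every convex $W$.
2. The maximum of $\rho_{a_c}$ is 1.

Let $x_j$, $c_j$ and $m_j$ be as in Proposition 1 for $V=a_cG$, and let $m=\max_jm_j$. Let $\omega(x)$ be the density of $\omega_{a_c}$. Finally put

$$
\dot a=\frac{W'+A_cu_0W''}{1-A_c^2W''u_0'},
$$

with $u_0,u_0'$ evaluated at $a_c$, and $W',W''$ evaluated at $A_cu_0(a_c)$.

**Theorem 4.** *For $A=A_c+tN^{-2m/(2m+1)}$,*

$$
\lim_{N\to\infty}\frac{Z_N(A)}{Z_N^0(A)}=\prod_jF_{m_j}(s_j).
$$

*Here $s_j=0$ if $m_j<m$, and otherwise*

$$
s_j=-\Big(\frac{(2\pi)^{2m}}{c_j}\Big)^{1/(2m+1)}\,\frac{1-\omega(x_j)}{a_c}\;\dot a\,t .
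$$

*Proof.* Enlarge the interval $K$ of section 5 so that $u_0(a_c)$ is an interior point. By (14) and the implicit function theorem, for $A$ near $A_c$ the function $\mathcal S_A$ has a unique minimizer $a_*(A)$ on $u_0^{-1}(K)$. It satisfies $a_*'(A_c)=\dot a$, and on that interval

$$\mathcal S_A(a)-\mathcal S_A(a_*)\ge c(a-a_*)^2 .$$

Put $u_*=u_0(a_*)$, so that $w'(u_*)=a_*$. Jensen's inequality and Lemma 6 give

$$
Z_N^0(A)\ge Z_N^0[a_*G]\exp\big[-N^2(w(u_*)-a_*u_*)-C\log^2N\big].
$$

For $u_0(a)\in K$, the configurations with $|X-Nu_0(a)|\le1$ contribute at most

$$
Z_N^0[aG]\exp\big[-N^2\big(w(u_0(a))-au_0(a)\big)+CN|a-a_*|+C\big].
$$

Since $\partial_a\log Z_N^0[aG]=-N\bar X(a)$, Lemma 6 also gives

$$
\log\frac{Z_N^0[aG]}{Z_N^0[a_*G]}=-N^2\big(f_0(a)-f_0(a_*)\big)+O(N|a-a_*|\log N).
$$

So these configurations have probability at most

$$\exp\big[-cN^2(a-a_*)^2+CN|a-a_*|\log N+C\log^2N\big].$$

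The range $u\in K$ is covered by $O(N)$ such windows. Hence, with probability tending to one, $u=u_*+O(N^{-1}\log N)$ and

$$
\tilde A=a_c+(\dot a\,t+o(1))\,N^{-2m/(2m+1)} .
\tag{15}
$$

Near $x_j$, the density $\rho_a(z)$ is analytic in $z$ and $C^1$ in $a$. By (4), its $a$-derivative at $(x_j,a_c)$ is $(1-\omega(x_j))/a_c$. Along any sequence of couplings of the form (15), we therefore have

$$l_j\theta(x_j+l_jw)\to w^{2m_j}+s_j .$$

Proposition 1 and Theorem 2 complete the proof. ∎

Every order $m$ occurs. Let $h$ be the Taylor polynomial of $(1-x^2)^{-1/2}$ of degree $2m-2$, and choose $L$ so that $\rho(x)=h(x/L)\sqrt{1-x^2/L^2}$ has unit mass. Since $h>0$ on $\mathbb R$, this is the equilibrium density of an admissible polynomial of degree $2m$. It reaches 1 only at the origin, with contact of order $2m$.

As a check on the constants, take $G=x^4$. The density is $\rho_a=(a/\pi)(2x^2+L^2)\sqrt{L^2-x^2}$, with $3aL^4=4$ [10]. At the critical point $L=4\sqrt2/(3\pi)$, and the density touches 1 at $x_j=\pm L/\sqrt2$. There $m_j=1$, $c_j=27\pi^2/32$ and $\omega(x_j)=3/4$. By homogeneity $\dot a=a_c/A_c$. For every $W$ satisfying assumption 1, Theorem 4 gives

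$$
\frac{Z_N}{Z_N^0}\Big|_{A=A_c(1+\tau N^{-2/3})}\longrightarrow F_1\big(-2^{1/3}\tau/3\big)^2 .
$$

Since $\log F_1(s)\sim-|s|^3/12$ as $s\to-\infty$, the logarithm of this limit behaves as $-\tau^3/81$ for large $\tau$. This matches the saddle-point result of [10] for the local quartic model, in which the derivatives of the strong and weak free energies differ by $(A/A_c-1)^2/(27A_c)$.
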